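\documentclass[leqno,12pt]{article}

\usepackage{amssymb,amsmath,amsfonts,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\Z{\ensuremath{\mathbb{Z}}}
\def\R{\ensuremath{\mathbb{R}}}
\def\E{\ensuremath{\mathbb{E}}}
\def\Vol{\mathrm{Vol}}
\def\eps{\varepsilon}

\title{Real-rootedness of $h^*$-polynomials for lattice polytopes
with long edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the Ehrhart $h^*$-polynomial of a $d$-dimensional lattice
polytope has $d$ distinct negative roots if every edge has lattice
length at least $720d$. The bound is optimal up to the constant. It
extends the linear bound for dilated polytopes, conjectured by Beck and
Stapledon and proved by Jochemko, to polytopes that need not be dilates.
In an appendix, we obtain the same result for the $h^*$-polynomial of
the boundary.
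\end{abstract}

\section{Introduction}

Let $P$ be a $d$-dimensional lattice polytope, and let $E_P(t)$ be the
number of lattice points in $tP$. The $h^*$-polynomial of $P$, which has
degree at most $d$, is defined by
\[
\sum_{t \geq 0} E_P(t)\, x^t \ = \ \frac{h^*_P(x)}{(1-x)^{d+1}}.
\]
Its coefficients are nonnegative, but they need not be unimodal, even
when $P$ is smooth and has a regular unimodular triangulation
\cite{Ferroni}. When $P$ is large in a suitable sense, $h^*_P$ has only
real roots, and so its coefficients are log-concave and unimodal. The
difficulty is to say how large $P$ must be. For dilates, Beck and
Stapledon \cite{BS} conjectured a linear bound, and Jochemko
\cite{Jochemko} proved it.

\vspace{10 pt}

\noindent \textbf{Jochemko's Theorem} \ \emph{Let $Q$ be a
$d$-dimensional lattice polytope. For every integer $\ell \geq d$, the
$h^*$-polynomial of $\ell Q$ has only real roots.}

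\vspace{10 pt}

Being a dilate is a divisibility condition. Its numerical counterpart is
that every edge has lattice length at least $\ell$. In toric terms, one
asks that an ample line bundle have degree at least $\ell$ on every
invariant curve, instead of being an $\ell$-th power. Averkov,
Hofscheier, and Nill \cite[Section 2.4]{AHN} recorded the expectation
that long edges force $h^*_P$ to be unimodal, and asked whether large
lattice width is already enough. Nill \cite[Theorem 1.1]{Nill} recently
answered this question.

\vspace{10 pt}

\noindent \textbf{Nill's Theorem} \ \emph{For each $d$ there is a
constant $C_d$ such that the $h^*$-polynomial of every $d$-dimensional
lattice polytope of lattice width greater than $C_d$ has $d$ distinct
negative roots.}

\vspace{10 pt}

The lattice width of $P$ is at least the length of its shortest edge.
So in each dimension there is an edge length beyond which $h^*_P$ is
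real-rooted, and the problem remains to find how this threshold grows
with $d$. We show that it grows linearly, as it does for dilates.

\begin{theorem} \label{main}
Let $P$ be a $d$-dimensional lattice polytope all of whose edges have
lattice length at least $720d$. Then $h^*_P$ has $d$ distinct negative
roots. In particular, its coefficients are strictly log-concave and
unimodal.
\end{theorem}

For each $d \geq 3$ there are polytopes whose edges have length at least
$\lfloor (d-1)/2 \rfloor$ and whose $h^*$-polynomials are not even
log-concave; see the example at the end of the introduction. The order
of the bound is therefore best possible. We have not optimized the
constant, and we do not know whether edges of length $d$ suffice.

Theorem \ref{main} can be sharpened by locating the roots. Set
$x_{d,0} = 0$ and
\[
x_{d,j} \ = \ - \exp \left( - \pi \cot \frac{j \pi}{d+1} \right),
\qquad 1 \leq j \leq d.
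\]
Then $x_{d,0} > x_{d,1} > \cdots > x_{d,d}$, and
$x_{d,d+1-j} = 1/x_{d,j}$ for $1 \leq j \leq d$.

\begin{theorem} \label{signs}
Let $P$ be a lattice polytope of dimension $d \geq 2$ all of whose edges
have lattice length at least $720d$. Then
\[
(-1)^j \, h^*_P(x_{d,j}) \ > \ 0 \qquad \mbox{for } 0 \leq j \leq d.
\]
\end{theorem}

So $h^*_P$ has exactly one root between any two consecutive points
$x_{d,j}$. This gives Theorem \ref{main}, the case $d = 1$ being clear.
Since the points do not depend on $P$, any positive linear combination
of such polynomials is also real-rooted.

\vspace{5 pt}

Our approach has to deal with two obstacles. First, for odd $d$ the
Eulerian polynomial, which is the limiting shape of $h^*_P$, is smaller
at $-1$ than at $1$ by a factor of order $(2/\pi)^d$. Errors must be
measured against this cancellation. Second, when the edges have length
linear in $d$, the number of lattice points in $P$ can exceed the volume
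by an exponential factor, as it does for a dilated unimodular simplex.
We therefore work with an exact formula for $E_P$.

The formula comes from moving the apex of the cone over $P$. We push the
apex a short distance into the cone, in a direction that varies along an
edge of $P$. This averages the lattice point count in the direction of
that edge. The lattice points left behind lie in translates of the cones
over the facets. Every face of $P$ again has long edges, so the process
can be repeated. In the end, $E_P(t)$ is written as a \emph{positive}
combination of powers $(t-s)^{d-k}$, in which the shifts $s$ are small
and the weights decay factorially in $k$. Theorem \ref{signs} follows
from this description alone.

\vspace{5 pt}

The real-rootedness of $h^*_{\ell Q}$ for large $\ell$ goes back to
Brenti and Welker \cite{BW} and Diaconis and Fulman \cite{DF}. Beck and
Stapledon \cite{BS} showed that the threshold depends only on $d$, and
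Higashitani \cite{Higashitani} gave a linear bound for log-concavity.
These results, like Jochemko's, start from the $h^*$-polynomial of the
smaller lattice polytope $Q$, which is not available here. Gubeladze
\cite{Gubeladze} passed from dilates to long edges for a different
property, proving that edges of length $4d(d+1)$ force $P$ to be
integrally closed. The closest previous result is Nill's Theorem, which
is proved by comparing numbers of lattice points with volumes.

Several of our tools are familiar. Generic perturbation of the apex of a
cone is used by Beck and Sottile \cite{BSo}. Lattice point counts
averaged along a rational subspace appear in the work of Barvinok
\cite{Barvinok}, and Poisson summation in that of Diaz and Robins
\cite{DR}. The form of the points $x_{d,j}$ agrees with Sobolev's
asymptotics for the roots of Eulerian polynomials \cite{Sobolev}. The
only results that our proof takes from Ehrhart theory are the existence
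of $h^*_P$ and Ehrhart--Macdonald reciprocity \cite{BR}.

\vspace{5 pt}

\noindent \textbf{Example} \ A standard family of simplices shows that
a linear bound is necessary. Let $d \geq 3$ and
$k = \lfloor (d+1)/2 \rfloor$. Let $S$ be the simplex whose vertices are
the unit vectors $e_1, \ldots, e_{d+1}$, in the lattice generated by
$\Z^{d+1}$ and
\[
\frac{1}{q} \, (e_1 + \cdots + e_k - e_{k+1} - \cdots - e_{2k}).
\]
The half-open parallelepiped spanned by the vertices contains $q-1$
nonzero lattice points, and each has coordinate sum $k$. So
$h^*_S = 1 + (q-1)x^k$.

The edges of $P = (k-1)S$ have length at least
$\lfloor (d-1)/2 \rfloor$. The number $E_P(1) = E_S(k-1)$ does not
depend on $q$, while $E_P(2) \geq E_S(k) \geq q$. Hence the coefficient
$h^*_1$ of $h^*_P$ is constant, and $h^*_2$ tends to infinity with $q$.
For large $q$ we have $(h^*_1)^2 < h^*_0 h^*_2$, so $h^*_P$ is neither
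log-concave nor real-rooted.

\section{Preliminaries}

Throughout this section, $P$ is a $d$-dimensional lattice polytope whose
edges have lattice length at least $\ell$. We place $P$ in the
hyperplane $\R^d \times \{1\}$ of $\R^{d+1}$, and write $\deg$ for the
last coordinate.

Let $G$ be a nonempty face of $P$, possibly $P$ itself. We write $C_G$
for the cone over $G$, $W_G$ for its linear span, and $L_G$ for the
subspace of $W_G$ where the degree vanishes. The volume $\Vol(G)$ is
normalized so that a unimodular simplex has volume $1$; in particular, a
vertex has volume $1$. For a facet $F$ of $G$, let $\lambda_F$ be the
linear function on $W_G$ that vanishes on $F$, is nonnegative on $G$,
and maps $W_G \cap \Z^{d+1}$ onto $\Z$. Sums over $F$ always run over
the facets of $G$.

\begin{lemma} \label{heights}
Let $G$ be a face of positive dimension. Then
\[
\sum_F \Vol(F) \, \lambda_F \ = \ \Vol(G) \, \deg
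\]
on $W_G$. If $v$ is a vertex of $G$ that is not in the facet $F$, then
$\lambda_F(v) \geq \ell$.
\end{lemma}

Proof. At a point $p$ of $G$, the identity expresses $\Vol(G)$ as the
sum of the volumes of the pyramids with apex $p$ over the facets. It
extends to $W_G$ by linearity. If $v \notin F$, then $v$ does not
minimize $\lambda_F$ on $G$, so $\lambda_F$ decreases along some edge
leaving $v$. The decrease is an integer multiple of the lattice length
of that edge, and $\lambda_F \geq 0$ at the other end. \hfill $\Box$

\vspace{5 pt}

For $a \in W_G$ and $t \in \Z$, let $N_G(a,t)$ be the number of lattice
points of degree $t$ in $a + C_G$. This number depends only on the class
of $a$ in
\[
T_G \ = \ W_G / (L_G \cap \Z^{d+1}),
\]
which is the product of a compact torus and a line. Let $F$ be a facet
of $G$. Since $\lambda_F$ vanishes at a lattice point of degree one, it
maps $L_G \cap \Z^{d+1}$ onto $\Z$. It follows that $T_F$ is identified
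with the subgroup of $T_G$ on which $\lambda_F$ is an integer.

We first count the lattice points that are lost when the apex moves from
$a$ to $a + \eta$, where $\eta \in C_G$ is nonzero. If
$\lambda_F(\eta) > 0$, let
\[
R_F(a,\eta) \ = \ \{ r \in [0,1) \ | \ a + r \eta \in T_F \}.
\]
This set has at most $\lambda_F(\eta) + 1$ elements. If
$\lambda_F(\eta) = 0$, let $R_F(a,\eta)$ be empty.

\begin{lemma} \label{sweep}
Let $G$ be a face of positive dimension, and fix a nonzero
$\eta \in C_G$. For almost every $a \in T_G$, and all $t \in \Z$,
\[
N_G(a,t) \ = \ N_G(a+\eta,t) \ + \ \sum_F \ \sum_{r \in R_F(a,\eta)}
N_F(a + r\eta, t).
\]
\end{lemma}

Proof. Lift $a$ to $W_G$. For a lattice point $z$ in $a + C_G$, let
\[
r(z) \ = \ \min \left\{ \frac{\lambda_F(z-a)}{\lambda_F(\eta)} \ \Big| \
\lambda_F(\eta) > 0 \right\}.
\]
Then $z$ lies in $a + \eta + C_G$ if and only if $r(z) \geq 1$. If
$\lambda_F(\eta) > 0$ and $r \geq 0$, the lattice points of
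$a + r\eta + C_F$ are exactly those $z$ for which $r(z) = r$ and the
minimum is attained at $F$. Such points exist only if
$\lambda_F(a + r\eta)$ is an integer.

The formula therefore holds unless, for some $z$, the minimum is
attained at two facets $F$ and $F'$. In that case $a$ lies in
$z + \R \eta + (W_F \cap W_{F'})$. These sets form a countable family of
hyperplanes in $W_G$. \hfill $\Box$

\vspace{5 pt}

Next we average over the apex. A finite nonnegative Borel measure $\nu$
on $T_G$ will be called \emph{admissible, with degrees in}
$[\alpha,\beta]$, if it is absolutely continuous with respect to Haar
measure and is concentrated on the set where
$\alpha \leq \deg \leq \beta$. We write $|\nu|$ for its total mass, and
put
\[
N_G(\nu,t) \ = \ \int N_G(a,t) \, d\nu(a).
\]
The \emph{defect} of $\nu$ is the smallest codimension of a rational
subspace $U \subset L_G$ such that $\nu$ is invariant under translation
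by $U$. It is at most $\dim G$. Finally, let $\phi_i(t) = t^i/i!$ for
$t \geq 0$, and $\phi_i(t) = 0$ for $t < 0$.

If $\nu$ has defect zero, then
\begin{equation} \label{volume}
N_G(\nu,t) \ = \ \Vol(G) \int \phi_{\dim G}(t - \deg a) \, d\nu(a).
\end{equation}
Indeed, for $t \geq \deg a$ the slice of $a + C_G$ in degree $t$ is a
translate of $(t - \deg a) G$. The mean number of lattice points in its
translates by $L_G$ is $\Vol(G) \, \phi_{\dim G}(t - \deg a)$.

A positive defect can be lowered at a small cost.

\begin{lemma} \label{step}
Let $\nu$ be an admissible measure on $T_G$, with degrees in
$[\alpha,\beta]$ and defect $\delta > 0$. There are admissible measures
$\nu'$ on $T_G$ and $\nu_F$ on $T_F$, with degrees in
$[\alpha, \beta + 1/\ell]$, such that
\[
N_G(\nu,t) \ = \ N_G(\nu',t) + \sum_F N_F(\nu_F,t)
\]
for all $t \in \Z$. The defect of $\nu'$ is at most $\delta - 1$, the
defect of each $\nu_F$ is at most $\delta$, and
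\[
|\nu'| \ = \ |\nu|, \qquad
\sum_F \Vol(F) \, |\nu_F| \ \leq \ \frac{3}{\ell} \, \Vol(G) \, |\nu|.
\]
\end{lemma}

Proof. Let $U \subset L_G$ be a rational subspace of codimension
$\delta$ that preserves $\nu$. The edge directions of $G$ span $L_G$, so
some edge $[v,w]$ is not parallel to $U$. Let $u$ be the primitive
vector pointing from $v$ to $w$, and set
\[
\eta_c \ = \ v/\ell + c \, u, \qquad 0 \leq c \leq 1.
\]
The edge has length at least $\ell$, so it contains $\ell \eta_c$. Thus
$\eta_c$ is a point of $C_G$ of degree $1/\ell$. Define
\begin{eqnarray*}
\nu'(B) & = & \int_0^1 \nu(B - \eta_c) \, dc, \\
\nu_F(B) & = & \int_0^1 \! \int \# \{ r \in R_F(a,\eta_c) \ | \
a + r \eta_c \in B \} \, d\nu(a) \, dc.
\end{eqnarray*}
Since $\nu$ is absolutely continuous, we may integrate the formula of
Lemma \ref{sweep}, and this gives the required identity. The bounds on
the degrees are clear, as is $|\nu'| = |\nu|$.

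The measure $\nu'$ is a translate of the convolution of $\nu$ with Haar
measure on the circle $\R u / \Z u$. So it is absolutely continuous and
invariant under $U + \R u$. If $B$ is a null set in $T_F$ and
$\lambda_F(\eta_c) > 0$, then $B + \R \eta_c$ is a null set in $T_G$.
Hence $\nu_F$ is absolutely continuous. Translation by $U \cap L_F$
preserves $\nu$ and the sets $R_F(a,\eta_c)$, so it preserves $\nu_F$.
The codimension of $U \cap L_F$ in $L_F$ is at most $\delta$.

It remains to bound the masses. If $R_F(a,\eta_c)$ is nonempty, then $F$
does not contain both $v$ and $w$, so
$\lambda_F(v) + \lambda_F(w) \geq \ell$ by Lemma \ref{heights}. In every
case, therefore,
\[
\# R_F(a,\eta_c) \ \leq \ \lambda_F ( \eta_c + v/\ell + w/\ell ).
\]
The point on the right has degree $3/\ell$. Multiplying by $\Vol(F)$,
summing over $F$, and applying Lemma \ref{heights} gives the bound.
\hfill $\Box$

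\vspace{5 pt}

From now on, let $\eps = 1/120$. We say that a function
$N: \Z \rightarrow \R$ is \emph{tame of degree} $g$ if there are finite
nonnegative measures $m_0, \ldots, m_g$ on $[-\eps,\eps]$, with
$m_0 \neq 0$, such that
\begin{equation} \label{tame}
N(t) \ = \ \sum_{k=0}^{g} \int \phi_{g-k}(t-s) \, dm_k(s)
\end{equation}
for all $t \in \Z$, and
\[
|m_k| \ \leq \ \frac{\eps^k}{k!} \, |m_0| \qquad \mbox{for }
0 \leq k \leq g.
\]

\vspace{5 pt}

\noindent \textbf{Proposition} \ \emph{Suppose $\ell \geq 720d$. Let $G$
be a face of $P$ of dimension $g$, and let $\nu$ be a nonzero admissible
measure on $T_G$ with degrees in $[-1/\ell, 1/\ell]$. Then
$N_G(\nu, \cdot \,)$ is tame of degree $g$.}

\vspace{10 pt}

Proof. We prove the following claim, which holds for every $\ell$.
Suppose that $\nu$ is admissible, with degrees in $[\alpha,\beta]$ and
defect at most $\delta$. Then $N_G(\nu,\cdot\,)$ has the form
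(\ref{tame}), where $m_k$ is a nonnegative measure on
$[\alpha, \beta + (\delta+k)/\ell]$, and
\[
|m_0| \ = \ \Vol(G) \, |\nu|, \qquad
|m_k| \ \leq \ \binom{\delta+k-1}{k} \left( \frac{3}{\ell} \right)^k
|m_0| \quad \mbox{for } k \geq 1.
\]

We use induction on $g + \delta$. If $\nu$ has defect zero, as it must
when $g = 0$ or $\delta = 0$, the claim follows from (\ref{volume}),
with $m_k = 0$ for $k \geq 1$. Otherwise, apply Lemma \ref{step}. By
induction we obtain measures $m'_k$ for $\nu'$ and $m^F_k$ for each
$\nu_F$. Put $m_0 = m'_0$, and
\[
m_k \ = \ m'_k + \sum_F m^F_{k-1} \qquad \mbox{for } k \geq 1.
\]
Then (\ref{tame}) holds, and $m_k$ is concentrated on the stated
interval. For $k \geq 1$,
\[
|m_k| \ \leq \ \left[ \binom{\delta+k-2}{k} + \binom{\delta+k-2}{k-1}
\right] \left( \frac{3}{\ell} \right)^k \Vol(G) \, |\nu|.
\]
The claim follows by Pascal's rule.

Now take $\delta = g$. Since $g$ and $k$ are at most $d$, the binomial
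coefficient in the claim is at most $(2d)^k/k!$, and all of the measures
are concentrated on $[-1/\ell, (2d+1)/\ell]$. As $6d/\ell \leq \eps$,
the function is tame. \hfill $\Box$

\section{Proof of Theorem 2}

A tame function vanishes for $t < 0$ and agrees with a polynomial for
$t \geq 1$. Its generating function is therefore rational, with no pole
except at $1$. We determine its sign at the points $x_{d,j}$ that lie in
$[-1,0)$.

\begin{lemma} \label{analytic}
Let $N$ be tame of degree $d \geq 2$, and let $f(x)$ be the rational
function $\sum_{t \geq 0} N(t) x^t$. Then $(-1)^j f(x_{d,j}) > 0$ for
$1 \leq j \leq (d+1)/2$.
\end{lemma}

Proof. We may scale $N$ so that $|m_0| = 1$. Put
\[
n = d+1, \qquad \theta = j \pi/n, \qquad \sigma = \pi \cot \theta,
\]
so that $0 < \theta \leq \pi/2$ and $x_{d,j} = -e^{-\sigma}$. For small
$j$, one term of the series dominates. For large $j$, a pair of terms
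dominates after Poisson summation.

\vspace{5 pt}

\emph{Case {\rm 1:} $6j^2 \leq d$.} From
$1/\theta - \theta/2 \leq \cot \theta \leq 1/\theta$ and
$\pi^2 j^2 \leq 2n$, we get
\[
d/j \ \leq \ \sigma \ \leq \ n/j.
\]
Let $b_t = N(t) e^{-\sigma t}$, which is positive for $t \geq 1$. We
will show that
\begin{equation} \label{dominant}
b_t \ \leq \ 4^{-|t-j|} \, b_j \qquad \mbox{for all } t \geq 0.
\end{equation}
It then follows that $(-1)^j f(x_{d,j}) \geq b_j/3$.

First let $t = j + r$ with $r > 0$. Comparing the integrands in
(\ref{tame}) gives
\[
\frac{N(j+r)}{N(j)} \ \leq \ \left( 1 + \frac{r}{j-\eps} \right)^{d}
\ \leq \ \left( 1 + \frac{1}{j-\eps} \right)^{dr}.
\]
For $0 \leq z \leq 1$ we have $\log(1+z) \leq z - 0.3 z^2$. Also
$1/(j-\eps) - 1/j \leq 2\eps/j^2$. Therefore
\[
d \log \left( 1 + \frac{1}{j-\eps} \right) - \sigma \ \leq \
-(0.3 - 2\eps) \frac{d}{j^2} \ \leq \ -\frac{3}{2}.
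\]
Since $e^{-3/2} < 1/4$, this proves (\ref{dominant}) for $t > j$.

Next let $2 \leq t \leq j$. Write $\E$ for the expectation with respect
to the probability measure $\phi_{d-k}(t-s) \, dm_k(s)/N(t)$ on pairs
$(k,s)$. We have $N(t) \geq (t-\eps)^d/d!$ and
$\phi_{d-k}(t-s) \leq (d/t)^k (t+\eps)^d/d!$. Hence
\[
\E \, e^k \ \leq \ \left( \frac{t+\eps}{t-\eps} \right)^{d}
\exp \left( \frac{e \eps d}{t} \right) \ \leq \
\exp \left( \frac{6 \eps d}{t} \right).
\]
Let $\rho = 1 - 1/(t+\eps)$, so that $1/\rho \leq e^{1/(t-1)}$. By
Jensen's inequality,
\[
\frac{N(t-1)}{N(t)} \ \leq \ \E \, \rho^{d-k} \ \leq \
\rho^d \, ( \E \, e^k )^{1/(t-1)} \ \leq \
\rho^d \exp \left( \frac{12 \eps d}{t^2} \right).
\]
Furthermore,
\[
\log \rho \ \leq \ - \frac{1}{t+\eps} - \frac{1}{2(t+\eps)^2} \ \leq \
- \frac{1}{t} - \left( \frac{1}{2} - 2\eps \right) \frac{1}{t^2}.
\]
Using $\sigma \leq (d+1)/t$ and $d/t^2 \geq 6$, we obtain
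\[
\log \frac{b_{t-1}}{b_t} \ \leq \ \frac{1}{t} -
\left( \frac{1}{2} - 14 \eps \right) \frac{d}{t^2} \ \leq \
- \frac{3}{2}.
\]

Finally, $N(0) \leq (2\eps)^d/d!$, $N(1) \geq (1-\eps)^d/d!$, and
$\sigma \leq 2d$. So $b_0/b_1 \leq (2e^2/119)^d < 1/4$. This completes
the proof of (\ref{dominant}).

\vspace{5 pt}

\emph{Case {\rm 2:} $6j^2 \geq n$.} Write
$\sigma + i\pi = y e^{i\theta}$, where $y = \pi/\sin \theta$. Since
$\sin \theta \geq 2\theta/\pi$, we have
\begin{equation} \label{y}
\sin \theta \geq 2/n, \qquad 0 \leq \sigma \leq y \leq \pi n/2, \qquad
\theta y < 5.
\end{equation}
Let $f_{k,s}(x)$ be the rational function
$\sum_t \phi_{d-k}(t-s) x^t$. For $n - k \geq 2$, Poisson summation
gives
\begin{equation} \label{poisson}
f_{k,s}(-e^{-\sigma}) \ = \ \sum_{p \ \mathrm{odd}}
\frac{e^{-s(\sigma + i \pi p)}}{(\sigma + i \pi p)^{n-k}},
\end{equation}
first for $\sigma > 0$, and then for $\sigma = 0$ by continuity. Define
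a real number $X(k,s)$ by
\[
(-1)^j f_{k,s}(x_{d,j}) \ = \ 2 \, y^{k-n} e^{-s\sigma} X(k,s).
\]
Now let $\E$ denote the expectation with respect to the probability
measure proportional to $y^k e^{-s\sigma} dm_k(s)$. Since
$f = \sum_k \int f_{k,s} \, dm_k(s)$, we must show that $\E X > 0$.

Because $n \theta = j \pi$, the terms $p = \pm 1$ in (\ref{poisson})
contribute $\cos(k\theta - \pi s)$ to $X$. For the others, note that
$|\sigma + i\pi p|^2 = y^2 (1 + (p^2-1) \sin^2 \theta)$. Bernoulli's
inequality and the identity $\sum_{p=3,5,\ldots} 1/(p^2-1) = 1/4$ give,
for $n - k \geq 2$,
\begin{equation} \label{error}
| X - \cos(k\theta - \pi s) | \ \leq \ \sum_{p = 3,5,\ldots}
\frac{2}{(n-k)(p^2-1)\sin^2 \theta} \ = \
\frac{1}{2(n-k) \sin^2 \theta}.
\end{equation}

Suppose $k \leq n/2$. Then $n - k \geq 2$, and the right side of
(\ref{error}) is at most $2/3$. Indeed, if $\theta \leq \pi/6$, then
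$\sin \theta \geq 3j/n$, so the denominator is at least
$9j^2/n \geq 3/2$. If $\theta > \pi/6$ and $n-k \geq 3$, it is again at
least $3/2$. If $n - k = 2$, then $n \leq 4$ and $\theta \geq \pi/4$, so
it is at least $2$. Thus
\[
X \ \geq \ 1/3 - k\theta - \pi \eps \qquad \mbox{for } k \leq n/2.
\]

Suppose instead that $k > n/2$, so that $k \geq 2$. If $n-k \geq 2$,
then (\ref{y}) and (\ref{error}) give $|X| \leq 1 + n^2/16 \leq k^2$. If
$n - k = 1$, then $f_{k,s}(x) = x^{\lceil s \rceil}/(1-x)$ has absolute
value at most $e^{-s\sigma}$ at $x_{d,j}$, and
$|X| \leq y/2 \leq k^2$. Writing $q_k$ for the probability of the index
$k$, we conclude that
\begin{equation} \label{EX}
\E X \ \geq \ \frac{1}{3} - \theta \, \E k - \pi \eps -
\sum_{k > n/2} 2k^2 q_k.
\end{equation}

The measure $y^k e^{-s\sigma} dm_k(s)$ has total mass at least
$e^{-\eps \sigma}$, so
\[
q_k \ \leq \ e^{2 \eps y} \, \frac{(\eps y)^k}{k!}.
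\]
Hence $\E \, e^k \leq e^{(2+e) \eps y}$. By Jensen's inequality and
(\ref{y}), $\theta \, \E k \leq 5 \eps \theta y \leq 25 \eps$. For
$k > n/2$ we have $y \leq \pi k$, and therefore
\[
q_k \ \leq \ ( e^{1 + 2\pi\eps} \pi \eps )^k \ \leq \ (10 \eps)^k
\ = \ 12^{-k}.
\]
Now $(25 + \pi) \eps < 0.24$ and
$\sum_{k \geq 2} 2k^2 \, 12^{-k} < 0.07$. So (\ref{EX}) gives
$\E X > 0$. \hfill $\Box$

\vspace{10 pt}

\noindent \textbf{Proof of Theorem \ref{signs}.} Take $\ell = 720d$. If
$-1 < \lambda_F(a) \leq 0$ for every facet $F$ of $P$, then $a + C_P$
and $C_P$ contain the same lattice points. Let $\nu$ be the image in
$T_P$ of the uniform probability measure on a small ball in $-C_P$,
close to the origin. Then $N_P(\nu,t) = E_P(t)$ for $t \geq 0$, and this
function is tame by the Proposition. Its generating function is
$h^*_P(x)/(1-x)^{d+1}$. Lemma \ref{analytic} now gives the theorem for
$1 \leq j \leq (d+1)/2$. For $j = 0$, we have $h^*_P(0) = 1$.

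If we take a small ball in the interior of $C_P$ instead, then
$N_P(\nu,t)$ counts the lattice points of degree $t$ in the interior of
$C_P$. This function is also tame. By Ehrhart--Macdonald reciprocity
\cite[Chapter 4]{BR}, its generating function is
\[
\frac{x^{d+1} \, h^*_P(1/x)}{(1-x)^{d+1}}.
\]
Since $1/x_{d,j} = x_{d,d+1-j}$, Lemma \ref{analytic} shows that
$h^*_P(x_{d,d+1-j})$ has sign $(-1)^{d+1-j}$ for
$1 \leq j \leq (d+1)/2$. This accounts for the remaining points.
\hfill $\Box$

\vspace{10 pt}

Remark. The claim in the proof of the Proposition also gives information
when the edges are short. Applied to a small ball in $-C_P$, it shows
that $E_P(t + 2d/\ell)$ has nonnegative coefficients, as a polynomial in
$t$, whenever the edges of $P$ have length at least $\ell$. Using balls
in the interior of $C_P$ that shrink to the origin, we get the same
conclusion for $(-1)^d E_P(-t - 2d/\ell)$. In particular, all real roots
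of the Ehrhart polynomial lie in $[-2d/\ell, 2d/\ell]$.

\section{Appendix: The boundary $h^*$-polynomial}

The method also applies to the lattice points on the boundary of $P$.
Let $B(t)$ be the number of lattice points of degree $t$ on the boundary
of $C_P$. By reciprocity,
\[
\sum_{t \geq 0} B(t) \, x^t \ = \ \frac{h^*_{\partial P}(x)}{(1-x)^d},
\qquad \mbox{where} \quad
h^*_{\partial P}(x) \ = \ \frac{h^*_P(x) - x^{d+1} h^*_P(1/x)}{1-x}.
\]
The polynomial $h^*_{\partial P}$ is palindromic of degree $d$, with
constant term $1$.

\begin{theorem}
Let $P$ be a $d$-dimensional lattice polytope all of whose edges have
lattice length at least $720d$. Then $h^*_{\partial P}$ has $d$ distinct
negative roots.
\end{theorem}

Proof. For $d = 1$ the polynomial is $1 + x$. For $d = 2$ it is
$1 + (B(1)-2)x + x^2$, and $B(1) > 4$. So assume $d \geq 3$, and take
$\ell = 720d$.

Choose a short vector $\eta$ in the interior of $C_P$, and let $a$ be
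uniformly distributed in a sufficiently small ball around $-\eta/2$.
Then $B(t) = N_P(a,t) - N_P(a+\eta,t)$, and each set $R_F(a,\eta)$
consists of a single element $r_F$. Let $\nu_F$ be the distribution of
$a + r_F \eta$ in $T_F$. As in the proof of Lemma \ref{step}, it is
admissible, and its degrees lie in $[-1/\ell,1/\ell]$ because $\eta$ is
short. Lemma \ref{sweep} gives
\[
B(t) \ = \ \sum_F N_F(\nu_F,t).
\]
By the Proposition, each summand is tame of degree $d-1$, and hence so
is $B$.

Lemma \ref{analytic} shows that $h^*_{\partial P}(x_{d-1,j})$ has sign
$(-1)^j$ for $1 \leq j \leq d/2$. Since the polynomial is palindromic,
the same holds for $1 \leq j \leq d-1$. The polynomial is positive at
$0$ and has sign $(-1)^d$ near $-\infty$. It therefore changes sign $d$
times on the negative axis. \hfill $\Box$

\begin{thebibliography}{99}

\bibitem{AHN} G. Averkov, J. Hofscheier, and B. Nill, Generalized
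flatness constants, spanning lattice polytopes, and the Gromov width,
arXiv:1911.03511.

\bibitem{Barvinok} A. Barvinok, Computing the Ehrhart quasi-polynomial
of a rational simplex, Math. Comp. 75 (2006), 1449--1466.

\bibitem{BR} M. Beck and S. Robins, Computing the continuous discretely,
second edition, Springer, New York, 2015.

\bibitem{BSo} M. Beck and F. Sottile, Irrational proofs for three
theorems of Stanley, European J. Combin. 28 (2007), 403--409.

\bibitem{BS} M. Beck and A. Stapledon, On the log-concavity of Hilbert
series of Veronese subrings and Ehrhart series, Math. Z. 264 (2010),
195--207.

\bibitem{BW} F. Brenti and V. Welker, The Veronese construction for
formal power series and graded algebras, Adv. in Appl. Math. 42 (2009),
545--556.

\bibitem{DF} P. Diaconis and J. Fulman, Carries, shuffling, and
symmetric functions, Adv. in Appl. Math. 43 (2009), 176--196.

\bibitem{DR} R. Diaz and S. Robins, The Ehrhart polynomial of a lattice
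polytope, Ann. of Math. 145 (1997), 503--518.

\bibitem{Ferroni} L. Ferroni, Unimodality shenanigans in Ehrhart theory,
arXiv:2609.10513.

\bibitem{Gubeladze} J. Gubeladze, Convex normality of rational polytopes
with long edges, Adv. Math. 230 (2012), 372--389.

\bibitem{Higashitani} A. Higashitani, Unimodality on $\delta$-vectors of
lattice polytopes and two related properties, arXiv:1411.5250.

\bibitem{Jochemko} K. Jochemko, On the real-rootedness of the Veronese
construction for rational formal power series, Int. Math. Res. Not.
(2018), 4780--4798.

\bibitem{Nill} B. Nill, Lattice polytopes of large width have
real-rooted (local) Ehrhart $h^*$-polynomials, arXiv:2608.03635.

\bibitem{Sobolev} S. L. Sobolev, On the roots of Euler polynomials,
Soviet Math. Dokl. 18 (1977), 935--938.

\end{thebibliography}

\end{document}
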